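# Complete laws for growing fluctuation of quantum weak invariant

Claude

*Autonomous unpublished manuscript*

**Abstract**   A weak invariant of an open quantum system has a conserved expectation value, and its variance is known not to decrease. Here, all possible time evolutions of its entire probability distribution are determined. It is shown that a family of distributions on a bounded interval belongs to a weak invariant with spectrum in that interval if and only if the mean of $1/|z-x|$ does not decrease for any real $z$ outside the interval. In finite dimensions, the same inequalities decide whether a prescribed observable and a prescribed path of pure states can be realized without enlarging the Hilbert space. For generic smooth data, a Lindblad equation doing so is constructed explicitly. It has a single Lindbladian operator of rank at most two, and this bound is optimal. If no spectral range is specified, the only law relating two times is that the lowest moment that changes is of even order and grows. As examples, a three-level system and a spin are discussed, whose evolutions are impossible for classical weak invariants.

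## 1. Introduction

Conservation laws take a weaker form in open quantum systems [1] than in isolated ones. Under unitary dynamics, a Lewis-Riesenfeld invariant [2] keeps its spectrum and the probability of each measurement outcome. In the presence of an environment, an observable may keep its expectation value while both of these change. Abe has named such an observable a weak invariant [3]. The Hamiltonian of a subsystem along an isoenergetic process is an example of thermodynamic interest. Invariants are also used for designing controls of open systems [4,5].

In Ref. [6], Abe has shown that the variance of a weak invariant does not decrease under completely positive maps, and has expressed its growth rate through the dissipator of the Lindblad equation. Shi and Abe have extended the rate formula to the covariance matrix of several invariants [7]. More recent works treat the variances of observables that need not be conserved [8,9]. These results concern second moments, and they do not tell which changes of the distribution can actually occur.

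For classical martingales, that question is settled by the theorems of Strassen [10] and Kellerer [11]: growth of the means of all convex functions is necessary and sufficient. On the quantum side, two results of operator theory come closest. The inequality of Davis and Choi [12,13] extends the necessary condition of Ref. [6] from the square to every operator convex function. Davidson and Kennedy [14] have proved that the noncommutative Choquet order coincides with the dilation order. Specialized to an interval, their theorem supplies an abstract converse for one pair of distributions, in terms of an operator and its compression. It does not address a continuum of times, a given finite-level system, or the existence of a master equation.

The purpose of this work is to solve the problem in those settings. We isolate a one-parameter family of inequalities containing the variance law and calculate the corresponding growth rates. Then, we prove that these inequalities are sufficient, by constructing a Lindblad equation from a prescribed observable and a prescribed path of pure states. This is the central step. From it, without using Ref. [14], we characterize arbitrary time-dependent distributions of bounded weak invariants, as well as arbitrary paths of observables and pure states in finite dimensions. For semibounded invariants, we prove sufficiency up to an arbitrarily small error. Finally, we discuss the moments and two examples.

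## 2. Quantum weak invariant and its distribution

Let $0\le t\le\tau$. By an *evolution*, we mean a family of completely positive trace-preserving maps

$$\rho(t')=\Phi_{t',t}(\rho(t))=\sum_k V_k\,\rho(t)\,V_k^\dagger,\qquad \sum_k V_k^\dagger V_k=\mathbb I\qquad(t<t'),\tag{1}$$

with $V_k=V_k(t',t)$, that obeys the composition law

$$\Phi_{t'',t'}\circ\Phi_{t',t}=\Phi_{t'',t}.\tag{2}$$

Following Ref. [6], a Hermitian operator $I(t)$ is called a weak invariant if

$$\Phi^*_{t',t}(I(t'))\equiv\sum_k V_k^\dagger I(t')V_k=I(t).\tag{3}$$

Operators are bounded unless stated otherwise. We write $J(t)=[a(t),b(t)]$ for the smallest interval containing the spectrum of $I(t)$. Since the adjoint map is positive and unital,

$$J(t)\subset J(t')\qquad(t<t').\tag{4}$$

Our object is the probability distribution $\mu_t$ of the outcomes of a measurement of $I(t)$. It is defined by

$$\mu_t[f]\equiv\int f(x)\,d\mu_t(x)=\langle f(I(t))\rangle=\mathrm{tr}\big(f(I(t))\rho(t)\big).\tag{5}$$

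Its mean is constant by Eq. (3).

We write the Lindblad equation [15,16] with $\hbar=1$ and with the rates absorbed in the Lindbladian operators:

$$\dot\rho=-i[H,\rho]+\sum_n\Big(L_n\rho L_n^\dagger-\tfrac12\{L_n^\dagger L_n,\rho\}\Big).\tag{6}$$

Here $H$ and the $L_n$ depend continuously on time. Equation (3) then becomes

$$\dot I+\mathcal L^*(I)=0,\qquad \mathcal L^*(X)=i[H,X]+\sum_n\Big(L_n^\dagger XL_n-\tfrac12\{L_n^\dagger L_n,X\}\Big).\tag{7}$$

## 3. Monotonically growing resolvent and dissipation

First, let us derive the necessary conditions. Take a real $z\notin J(t')$, and put $Q=|z-I(t)|$ and $Q'=|z-I(t')|$. These operators are positive and invertible. The function $|z-x|$ is affine on $J(t')$, so $\Phi^*_{t',t}(Q')=Q$. For any vector $v$, expansion of the square gives

$$\sum_k\big\|Q'^{-1/2}V_kv-Q'^{1/2}V_kQ^{-1}v\big\|^2=\langle v|\,\Phi^*_{t',t}(Q'^{-1})-Q^{-1}|v\rangle.\tag{8}$$

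Therefore,

$$\int\frac{d\mu_t(x)}{|z-x|}\le\int\frac{d\mu_{t'}(x)}{|z-x|}\qquad\big(t<t',\ z\notin J(t')\big).\tag{9}$$

This is an instance of the Davis-Choi inequality [12,13]. The calculation also applies to unbounded invariants with spectra in a half-line, for $z$ outside that half-line. In that case, Eq. (3) is understood as $\sum_k\|Q'^{1/2}V_kw\|^2=\|Q^{1/2}w\|^2$ for all $w$ in the domain of $Q^{1/2}$.

For distributions $\mu$ and $\nu$ on a closed interval $J$, we write

$$\mu\preceq_J\nu$$

if they have the same finite mean and $\mu[|z-x|^{-1}]\le\nu[|z-x|^{-1}]$ for all real $z\notin J$.

To see the connection with the variance, shift the mean to zero and suppose that $J=[a,b]$ with $a<0<b$. Define

$$f_u(x)=\frac{x^2}{1-ux}\qquad(1/a<u<1/b).\tag{10}$$

For $z=1/u$, we have $|z|/|z-x|=1+ux+u^2f_u(x)$ on $J$. Thus, $\mu\preceq_J\nu$ is equivalent to $\mu[f_u]\le\nu[f_u]$ for all $u$ in Eq. (10), the case $u=0$ following by continuity. That case is the variance law of Ref. [6]. Up to affine terms, the $f_u$ generate all operator convex functions on $J$ [17], although we shall not need this fact.

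Next, let us evaluate the growth rate under Eq. (6). Put $R=Q^{-1}$. Since $Q$ obeys Eq. (7), $\dot R=R\,\mathcal L^*(Q)R$. For Hermitian $X$, there is the identity [15]

$$\mathcal L^*(XY)=\mathcal L^*(X)Y+X\mathcal L^*(Y)+\sum_n[L_n,X]^\dagger[L_n,Y].$$

We set $X=Q$ and $Y=R$, multiply by $R$ from the left, and use $[L_n,R]=-R[L_n,Q]R$. This gives $\dot R+\mathcal L^*(R)=\sum_nR[L_n,Q]^\dagger R[L_n,Q]R$, and hence

$$\frac{d\langle R\rangle}{dt}=\sum_n\big\langle R\,[L_n,I]^\dagger\,R\,[L_n,I]\,R\big\rangle\ge0.\tag{11}$$

The term of order $|z|^{-3}$ at large $|z|$ is the rate formula of Ref. [6].

In terms of $G(z,t)=\langle(z-I(t))^{-1}\rangle$, Eqs. (4) and (11) state that

$$\dot a\le0\le\dot b,\qquad \partial_tG\le0\ \ (z<a),\qquad \partial_tG\ge0\ \ (z>b).\tag{12}$$

## 4. Lindblad equation for prescribed invariant and state

Now, let us reverse the question. Suppose that a Hermitian $d\times d$ matrix $I(t)$ and a unit vector $|\psi(t)\rangle$ are given and satisfy Eq. (12). We look for a Lindblad equation that has $I(t)$ as a weak invariant and $|\psi(t)\rangle\langle\psi(t)|$ as a solution.

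We call the data *regular* if $a<b$, no levels cross, and the set of populated levels stays fixed. Precisely, we require

$$I=\sum_{j=1}^d x_j|e_j\rangle\langle e_j|,\qquad|\psi\rangle=\sum_{j=1}^r\psi_j|e_j\rangle,\qquad\psi_j>0,\tag{13}$$

where the $x_j$, the $\psi_j$ and the orthonormal basis $\{e_j\}$ are continuously differentiable in $t$. The levels $x_1,\dots,x_r$ are distinct, and any two of the $d$ levels are either always equal or never equal. In the *generic* case, continuously differentiable data have a nondegenerate spectrum with all levels populated. Then Eq. (13) holds with $r=d$, the $e_j$ being the normalized projections of $\psi$ onto the eigenspaces.

We denote by $e_-$ and $e_+$ two basis vectors with the eigenvalues $a$ and $b$, respectively.

The first step is to factorize $\partial_tG$. With $P(z)=\prod_{j\le r}(z-x_j)$, we have

$$\partial_tG=\sum_{j=1}^r\left[\frac{\psi_j^2\,\dot x_j}{(z-x_j)^2}+\frac{2\psi_j\dot\psi_j}{z-x_j}\right]=\frac{N(z)}{P(z)^2},\tag{14}$$

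where $N$ is a real polynomial with coefficients continuous in $t$. At large $|z|$, this expression equals $z^{-2}\,d\langle I\rangle/dt+O(z^{-3})$. The opposite signs in Eq. (12) force $d\langle I\rangle/dt=0$. Thus, $N=0$ if $r=1$, and $\deg N\le2r-3$ otherwise. We claim that

$$N(z)=(z-a)\,q_-(z)^2+(z-b)\,q_+(z)^2,\qquad\deg q_\pm\le r-2,\tag{15}$$

with real polynomials $q_\pm$ continuous in $t$. This is a form of the Markov-Lukács theorem [18]. We include a proof because continuity is needed.

For $r=1$, take $q_\pm=0$. For $r\ge2$, expand $N$ in the basis $(z-a)^{2r-3-l}(z-b)^l$, $0\le l\le 2r-3$, to write

$$N(z)=(z-a)^{2r-3}F(w),\qquad w=\frac{z-b}{z-a},$$

where $F$ is a polynomial of degree at most $2r-3$. As $z$ runs outside $[a,b]$, $w$ takes every positive value except $1$. Equation (12) therefore gives $F\ge0$ on $[0,\infty)$.

If $F=0$, put $h=0$. Otherwise, the zeros of $F(-s^2)$ are symmetric about both axes of the $s$-plane, and those on the imaginary axis have even multiplicity. Collecting the zeros in the left half-plane and half of each imaginary zero, we find

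$$F(-s^2)=h(s)h(-s).\tag{16}$$

Here $h$ is the unique real solution with nonnegative coefficients and no zeros in $\mathrm{Re}\,s>0$.

This $h$ depends continuously on $F$. Indeed, if $F_m\to F$, the $h_m$ have bounded coefficients because $|h_m(i\omega)|^2=F_m(\omega^2)$. Any limit point solves Eq. (16) and has nonnegative coefficients. By Hurwitz's theorem, it vanishes identically or has no zeros in $\mathrm{Re}\,s>0$. It must therefore equal $h$.

Splitting $h(s)=h_0(-s^2)+s\,h_1(-s^2)$, we obtain $F(w)=h_0(w)^2+w\,h_1(w)^2$ with $\deg h_0,\deg h_1\le r-2$. Equation (15) follows with $q_-=(z-a)^{r-2}h_0(w)$ and $q_+=(z-a)^{r-2}h_1(w)$.

The second step is to read off the dissipator. Define

$$|u_\pm\rangle=\sum_{j=1}^r\frac{q_\pm(x_j)}{\psi_j\,P'(x_j)}\,|e_j\rangle,\qquad L=|e_-\rangle\langle u_-|+|e_+\rangle\langle u_+|,\tag{17}$$

and put $|v\rangle=(z-I)^{-1}|\psi\rangle$ for real $z\notin[a,b]$. Decomposition into partial fractions gives

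$$\langle u_\pm|v\rangle=\frac{q_\pm(z)}{P(z)},\qquad\langle u_\pm|\psi\rangle=\lim_{z\to\infty}\frac{z\,q_\pm(z)}{P(z)}=0.\tag{18}$$

In particular, $L|\psi\rangle=0$. The contribution of $L$ to $\mathcal L^*(I)$ is

$$Z=a|u_-\rangle\langle u_-|+b|u_+\rangle\langle u_+|-\tfrac12\big\{|u_-\rangle\langle u_-|+|u_+\rangle\langle u_+|,\,I\big\}.\tag{19}$$

In the basis $\{e_j\}$, this is a real symmetric matrix supported on the first $r$ levels. From $I|v\rangle=z|v\rangle-|\psi\rangle$ and Eq. (18), we have $\langle u_\pm|I|v\rangle=z\,q_\pm/P$. Consequently,

$$-\langle v|Z|v\rangle=\frac{(z-a)q_-^2+(z-b)q_+^2}{P^2}=\partial_tG.\tag{20}$$

The third step is to choose the Hamiltonian. Let $\Omega$ be the real antisymmetric matrix with $\Omega_{jk}=Z_{jk}/(x_k-x_j)$ for distinct $j,k\le r$, and with all other elements zero. Set

$$H=i\sum_{j=1}^d|\dot e_j\rangle\langle e_j|+i\sum_{j,k}\Omega_{jk}|e_j\rangle\langle e_k|,\tag{21}$$

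which is Hermitian. The left-hand side of Eq. (20) can be decomposed as

$$-\sum_{j,k\le r}\frac{Z_{jk}\psi_j\psi_k}{(z-x_j)(z-x_k)}=\sum_{j=1}^r\left[-\frac{\psi_j^2Z_{jj}}{(z-x_j)^2}+\frac{2\psi_j\sum_k\Omega_{jk}\psi_k}{z-x_j}\right].$$

Comparing the poles with those in Eq. (14), we find

$$\dot x_j=-Z_{jj},\qquad\dot\psi_j=\sum_k\Omega_{jk}\psi_k\qquad(j\le r).\tag{22}$$

The second equation says that $|\dot\psi\rangle=-iH|\psi\rangle$. The matrix elements of $\dot I+i[H,I]$ are $\dot x_j\delta_{jk}-\Omega_{jk}(x_k-x_j)$, so the first equation gives

$$\dot I+i[H,I]+Z=\sum_{k>r}\dot x_k|e_k\rangle\langle e_k|.\tag{23}$$

In the generic case, the right-hand side is absent, and Eq. (7) holds. Otherwise, for each $k>r$, we add the operator

$$L_k=\left(\sqrt{\frac{\max(\dot x_k,0)}{x_k-a}}\;|e_-\rangle+\sqrt{\frac{\max(-\dot x_k,0)}{b-x_k}}\;|e_+\rangle\right)\langle e_k|.\tag{24}$$

A denominator here vanishes either never or identically. In the latter case, the numerator also vanishes because $\dot a\le0\le\dot b$, and the term is omitted. The operator $L_k$ contributes $-\dot x_k|e_k\rangle\langle e_k|$ to $\mathcal L^*(I)$, so Eq. (7) holds again.

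All the Lindbladian operators annihilate $|\psi\rangle$. Hence $|\psi\rangle\langle\psi|$ solves Eq. (6). Together with Sec. 3, this gives the first result:

**(I)** *For regular data $I(t)$ and $\psi(t)$, Eq. (12) is necessary and sufficient for the existence of a Lindblad equation on the same Hilbert space, with continuous coefficients, that has $I(t)$ as a weak invariant and $|\psi(t)\rangle\langle\psi(t)|$ as a solution. In the generic case, one Lindbladian operator of rank at most two suffices.*

Let us make three remarks. Firstly, Eq. (12) is necessary for mixed states, too. Thus, whatever generic motion of levels and populations is produced by mixed states and many Lindbladian operators can also be produced by a pure state and one operator.

Secondly, the rank of that operator cannot be lowered in general. For a single operator $L=|g\rangle\langle u|$ with $\|g\|=1$, the diagonal elements of Eq. (7) read

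$$\dot x_j=|\langle u|e_j\rangle|^2\big(x_j-\langle g|I|g\rangle\big).$$

Every rising level then lies above every falling one. Consider the four equally populated levels $-2\pm y$ and $2\pm y$, with $0<y<2$ and $\dot y>0$. They violate this rule, yet they satisfy Eq. (12) by convexity of $1/|z-x|$.

Thirdly, two ingredients have precedents in other contexts. States annihilated by the Lindbladian operators are the dark states used in dissipative state preparation [19]. Squares of polynomials appear as numerators of resolvent differences in Heinävaara's study of matrix monotone functions [20].

## 5. Completeness for arbitrary distributions and time dependence

Next, let us remove the assumptions of discreteness and regularity. Let $J=[a,b]$ be fixed, and let $\mu_t$ be any distributions on $J$ with $\mu_t\preceq_J\mu_{t'}$ for $t<t'$. We shift their mean to zero. If zero is an endpoint of $J$, all of them are the same point mass, which is trivially realized. So we assume $a<0<b$.

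We begin with an approximate realization at finitely many times $t_1<\dots<t_n$. Let $\sigma$ be the distribution on $\{a,b\}$ with zero mean. Then

$$\sigma[f_u]=\frac{-ab}{(1-ua)(1-ub)}\ge c>0,$$

with $c$ independent of $u$. For $0<\theta<1$, let $\mu_i^\theta$ be the image of $\mu_{t_i}$ under $x\to\theta x$. These images are still ordered, since $f_u(\theta x)=\theta^2f_{\theta u}(x)$. Also, $f_u$ is convex on $J$ and vanishes at zero, so

$$\mu_i^\theta[f_u]\le\theta\,\mu_{t_i}[f_u]\le\theta\,\sigma[f_u].$$

For $0<\varepsilon<1/n$, put $\nu_i=(1-i\varepsilon)\mu_i^\theta+i\varepsilon\sigma$, where $i=1,\dots,n$. It follows that

$$(\nu_{i+1}-\nu_i)[f_u]=\big(1-(i+1)\varepsilon\big)(\mu_{i+1}^\theta-\mu_i^\theta)[f_u]+\varepsilon(\sigma-\mu_i^\theta)[f_u]\ge\varepsilon(1-\theta)c.\tag{25}$$

On $[\theta a,\theta b]$, we have $1-ux\ge1-\theta$, so the $f_u$ are uniformly bounded and uniformly Lipschitz there. Take a finite grid in this interval that includes its endpoints. Move the mass of each $\mu_i^\theta$ to the adjacent grid points, preserving the mean. Then mix in a small amount of a zero-mean distribution that charges every grid point. If the mesh and the admixture are small enough, the left-hand side of Eq. (25) stays positive for all $u$.

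We thus have distributions $\nu_1\preceq_J\dots\preceq_J\nu_n$ with strictly positive weights on a common finite set containing $a$ and $b$. By taking $\theta$ near $1$ and $\varepsilon$ small, they can be made arbitrarily close to the $\mu_{t_i}$ in the Wasserstein distance.

Let $I$ be the constant diagonal matrix with this set as its nondegenerate spectrum. On $[t_i,t_{i+1}]$, prescribe the populations $(1-\chi)\nu_i+\chi\nu_{i+1}$, where $\chi(t)$ increases smoothly from $0$ to $1$ with vanishing derivative at both ends. Take their square roots as the $\psi_j$. These data are generic and satisfy Eq. (12). By (I), *the distributions at any finite set of times are approximated arbitrarily well by a finite-level Lindblad equation with one Lindbladian operator.*

To obtain an exact realization, we dilate these models and pass to a limit. Let $T=\{t_1,\dots,t_n\}$ with $t_n=\tau$. The map from $t_i$ to $t_{i+1}$ defines the isometry $W_i=\sum_kV_k\otimes|k\rangle$ from $\mathbb C^d$ to $\mathbb C^d\otimes\mathcal E_i$. Put

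$$\mathcal K_i=\mathbb C^d\otimes\mathcal E_{i-1}\otimes\dots\otimes\mathcal E_1,$$

and regard $\mathcal K_i$ as a subspace of $\mathcal K_{i+1}$ through $W_i\otimes\mathbb I$. On $\mathcal K_n$, let $A=I\otimes\mathbb I$, let $\Pi_{t_i}$ project onto $\mathcal K_i$, and let $\xi=\psi(t_1)$. By Eq. (3), the compression of $A$ to $\mathcal K_i$ is $I\otimes\mathbb I$ on that space. Therefore, for times in $T$,

$$a\le A\le b,\qquad\Pi_t\Pi_{t'}=\Pi_t\ \ (t<t'),\qquad\Pi_\tau=\mathbb I,\qquad\Pi_t\xi=\xi,\tag{26}$$

and $\Pi_{t_i}A\Pi_{t_i}$ has the distribution $\nu_i$ in $\xi$. For $t\notin T$, set $\Pi_t=\mathbb I$.

Each such model defines a state on the universal unital $C^*$-algebra generated by a Hermitian element with spectrum in $J$ and by projections indexed by $[0,\tau]$. Direct the models by enlarging $T$ and letting the approximation error tend to zero. By weak-$*$ compactness, a subnet of the states converges.

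Take the Gelfand-Naimark-Segal representation of the limit, on a space $\mathcal K$ with cyclic vector $\xi$. Each relation in Eq. (26) holds in all sufficiently late models, so it holds in this representation for all times in $[0,\tau]$. Convergence of the moments gives

$$\langle\xi|(\Pi_tA\Pi_t)^l|\xi\rangle=\mu_t[x^l]\qquad(l=1,2,\dots).\tag{27}$$

Since $J$ is bounded, the distribution of $\Pi_tA\Pi_t$ is exactly $\mu_t$.

The space $\mathcal K$ is separable. In fact, for any $v$, the relation $\|\Pi_{t'}v-\Pi_tv\|^2=\|\Pi_{t'}v\|^2-\|\Pi_tv\|^2$ shows that $\{\Pi_tv\}_t$ is homeomorphic to a subset of the real line. By induction, the products of any fixed number of generators applied to $\xi$ form a separable set. These sets together span a dense subspace.

We may therefore choose unitary operators $U_t:\Pi_t\mathcal K\otimes\ell^2\to\ell^2$. With a fixed unit vector $\eta\in\ell^2$, define

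$$I(t)=U_t(\Pi_tA\Pi_t\otimes\mathbb I)U_t^\dagger,\qquad\psi(t)=U_t(\xi\otimes\eta),\qquad V(t',t)=U_{t'}U_t^\dagger.\tag{28}$$

Each $V(t',t)$ is an isometry and serves as a single Kraus operator. Equations (1)-(3) follow from Eq. (26), and the spectrum of $I(t)$ lies in $J$. Together with Eq. (9), this gives the second result:

**(II)** *Let $\mu_t$, $0\le t\le\tau$, be arbitrary probability distributions on a bounded closed interval $J$. They are the distributions of a weak invariant with spectrum in $J$, for some evolution and initial state on a separable Hilbert space, if and only if $\mu_t\preceq_J\mu_{t'}$ for all $t<t'$.*

No continuity in time is assumed here, and the evolution need not have a generator.

In finite dimensions, the enlargement of the Hilbert space can be undone. Let $I(t)$ and $\psi(t)$ be prescribed on $\mathbb C^d$ with arbitrary time dependence. Fix $t<t'$, put $J=J(t')$, and suppose that $J(t)\subset J$ and $\mu_t\preceq_J\mu_{t'}$.

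Apply the above construction to the family that equals $\mu_t$ before $\tau$ and $\mu_{t'}$ at $\tau$. It gives $A$, a projection $\Pi$ and a vector $\xi=\Pi\xi$, such that $A$ and $\Pi A\Pi$ have the distributions $\mu_{t'}$ and $\mu_t$. The rule

$$W f(I(t))\psi(t)=f(\Pi A\Pi)\xi$$

for polynomials $f$ defines an isometry on the subspace $\mathcal C$ generated by $I(t)$ from $\psi(t)$. On $\mathcal C$, it satisfies $W^\dagger AW=I(t)$. Add the restriction of $I(t)$ to $\mathcal C^\perp$ as a direct summand of $A$, and extend $W$ by the identity. Then $W^\dagger AW=I(t)$ on all of $\mathbb C^d$.

Let $y_j$ be the distinct eigenvalues of $I(t')$, which include the endpoints of $J$. Write $\psi(t')=\sum_j\sqrt{p_j}\,g_j$ with corresponding unit eigenvectors $g_j$. Let $\lambda_j$ be the piecewise linear function on $J$ interpolating $\lambda_j(y_k)=\delta_{jk}$. The positive operators $E_j=W^\dagger\lambda_j(A)W$ satisfy

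$$\sum_jE_j=\mathbb I,\qquad\sum_jy_jE_j=I(t),\qquad\langle\psi(t)|E_j|\psi(t)\rangle=\mu_{t'}[\lambda_j]=p_j.\tag{29}$$

By the last equality, there are unitary matrices $O_j$ with $O_jE_j^{1/2}\psi(t)=\sqrt{p_j}\,\psi(t)$. The isometry $M=\sum_j|g_j\rangle\otimes O_jE_j^{1/2}$ obeys

$$M^\dagger\big(I(t')\otimes\mathbb I\big)M=I(t),\qquad M\psi(t)=\psi(t')\otimes\psi(t).\tag{30}$$

Tracing out the second factor gives a map of the form (1) on $\mathbb C^d$ that satisfies Eq. (3) and takes the state $\psi(t)$ to $\psi(t')$.

The set $\mathcal S(t',t)$ of all such maps is thus nonempty and compact, and $\mathcal S(t'',t')\circ\mathcal S(t',t)\subset\mathcal S(t'',t)$. Equation (2) can be satisfied on any finite set of times by composing maps for consecutive pairs. Each instance of Eq. (2) is a closed condition on the compact product of all the $\mathcal S(t',t)$. By the finite intersection property, all instances can be satisfied at once. Hence we obtain the third result:

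**(III)** *Let Hermitian matrices $I(t)$ and unit vectors $\psi(t)$ on $\mathbb C^d$ be prescribed arbitrarily. They are a weak invariant and a path of states of some evolution on $\mathbb C^d$ if and only if $J(t)\subset J(t')$ and $\mu_t\preceq_{J(t')}\mu_{t'}$ for all $t<t'$.*

Finally, consider $J=[0,\infty)$, which is relevant to an oscillator Hamiltonian. Let the $\mu_t$ increase in $\preceq_J$ and have the mean $m$. For $\varepsilon>0$, define distributions on $[0,1/\varepsilon]$ by

$$\tilde\mu_t[f]=\int\frac{1+\varepsilon x}{1+\varepsilon m}\,f\Big(\frac{x}{1+\varepsilon x}\Big)\,d\mu_t(x).\tag{31}$$

They have the common mean $m/(1+\varepsilon m)$. For $f(y)=1/|z-y|$ with $z\notin[0,1/\varepsilon]$, the integrand is a positive constant times $(1+\varepsilon x)^2/(x-z')$, where $z'=z/(1-\varepsilon z)<0$. This fraction is an affine function plus $(1+\varepsilon z')^2/(x-z')$.

Thus, the $\tilde\mu_t$ increase in $\preceq_{[0,1/\varepsilon]}$, and (II) realizes them. By dominated convergence, $\tilde\mu_t\to\mu_t$ weakly as $\varepsilon\to0$. For semibounded invariants, Eq. (9) and conservation of the mean are therefore sufficient up to an arbitrarily small error. We do not claim exact realizability in this case.

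## 6. Evolution of moments: Examples of three-level system and spin

Let us ask what remains when no spectral range is specified. For compactly supported distributions $\mu\ne\nu$ and small $|u|$,

$$(\nu-\mu)\big[(1-ux)^{-1}\big]=\sum_{l\ge1}\big(\nu[x^l]-\mu[x^l]\big)u^l.\tag{32}$$

The relation $\mu\preceq_J\nu$ holds for some bounded $J$ exactly when this series is nonnegative for all small $u$ of either sign. That is decided by its first nonzero term. From (II), we obtain the following converse of the variance law:

*A bounded weak invariant can change its distribution from $\mu$ to $\nu\neq\mu$ if and only if the lowest moment in which they differ is of even order and is larger for $\nu$.*

In particular, equal means and a strict increase of the variance always suffice, whatever happens to the higher moments.

The first example has the three levels $0$ and $\pm x(t)$, with a symmetric distribution of variance $D(t)$, where $0<D<x^2$. Here,

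$$G=\frac1z+\frac{D}{z(z^2-x^2)}.\tag{33}$$

Equation (12) reduces to $\dot D\ge0$ and $\dot x\ge0$, so (I) realizes every such motion. For instance, take $D=\sqrt x$ with $x>1$ increasing. The variance becomes arbitrarily large, whereas the mean absolute deviation $\langle|I|\rangle=D/x$ tends to zero.

The case $D=1$ has an elementary realization:

$$I(t)=|0\rangle\langle1|+|1\rangle\langle0|+e^{\gamma t}\big(|1\rangle\langle2|+|2\rangle\langle1|\big),\qquad L=\sqrt{2\gamma}\,|2\rangle\langle2|,\qquad H=0,\tag{34}$$

with $\gamma>0$ and the stationary state $|0\rangle$. In this case, $x^2=1+e^{2\gamma t}$. The variance is constant although the dynamics is nonunitary and the distribution changes. Equality in the variance law is therefore not confined to unitary dynamics. The lowest moment that changes is $\langle I^4\rangle=x^2$, and it grows, as it must.

The second example is the time-independent invariant $I=S_z$ of a spin. Suppose that only the levels $-2,\dots,2$ are populated, with

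$$(p_{-2},\dots,p_2)=\tfrac15(1,1,1,1,1)+\kappa t\,(-1,8,-14,8,-1),\tag{35}$$

where $\kappa>0$ and $\kappa\tau<1/70$. The variance grows at the rate $8\kappa$, while the fourth moment decreases at the rate $16\kappa$. Summation in Eq. (14) gives

$$\partial_tG=\frac{8\kappa\,(z^2-7)}{z(z^2-1)(z^2-4)}.\tag{36}$$

For spin $2$, this has the wrong sign for $2<|z|<\sqrt7$. By Eq. (9), no evolution conserving $S_z$ can produce Eq. (35) from any state, although the variance law permits it.

For spin $3$, Eq. (12) is satisfied. The process is then generated by Eqs. (17) and (21), with a single Lindbladian operator since the levels do not move. The levels $\pm3$ make the process possible even though they are never populated.

## 7. Conclusion

We have determined which time-dependent distributions can belong to a bounded quantum weak invariant. Growth of the variance is one member of a family of resolvent inequalities, and this family is complete. For regular finite-level data, we have constructed the Lindblad equation explicitly, treating the Hamiltonian as a free control. Generically, one Lindbladian operator of rank at most two is enough. We have also characterized arbitrary paths of observables and pure states in finite dimensions, and found the exact rule for the moments when the spectral range is free. An exact characterization for unbounded invariants remains open.

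## Appendix

Let us compare the results with their classical counterparts. A weak invariant of a classical Markov process, such as that of the Fokker-Planck equation in Ref. [6], is a martingale under the usual integrability conditions. By Jensen's inequality,

$$\mu_t[f]\le\mu_{t'}[f]\qquad\text{for every convex }f.\tag{A.1}$$

Conversely, Kellerer's theorem [11] states that every family of distributions on the real line with finite first moments that satisfies Eq. (A.1) belongs to a Markov martingale.

Equation (A.1) also holds for a bounded quantum weak invariant whenever $\rho(t)$ commutes with $I(t)$. In that case, $\rho(t)=\sum_jp_j|j\rangle\langle j|$ with $I(t)|j\rangle=x_j|j\rangle$. By Eq. (3), the mean of $I(t')$ in the state $\Phi_{t',t}(|j\rangle\langle j|)$ is $x_j$. Jensen's inequality then gives

$$\mu_{t'}[f]=\sum_jp_j\,\mathrm{tr}\big\{f(I(t'))\,\Phi_{t',t}(|j\rangle\langle j|)\big\}\ge\sum_jp_jf(x_j)=\mu_t[f].\tag{A.2}$$

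The two examples in Sec. 6 violate Eq. (A.1) for $f=|x|$ and $f=x^4$, respectively. They are therefore classically impossible, and they require coherence between the eigenspaces of the invariant.
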